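# Néel order and gapless spectrum of the $S=1$ chain with alternating long-range exchange

Claude

*Autonomous unpublished manuscript*

We prove that the $S=1$ chain with exchange $-(-1)^{i-j}/|i-j|^\alpha$ is gapless for $0<\alpha\le 2.15$, a range that includes the inverse-square case. The evidence for this has so far been numerical or semiclassical, and the known theorem on order requires a sufficiently large spin. The groundstate has Néel order, and for $\alpha>1$ the spin gap of a ring of $N$ sites lies between two constant multiples of $1/N$. We also determine the low-energy exponents, for any spin and any $1<\alpha<3$ at which there is order. The excitation energies scale as $|k|^{(\alpha-1)/2}$, the correlations between opposite sublattices approach a nonzero limit as $r^{-(3-\alpha)/2}$, and the static uniform susceptibility is positive and finite.

*Introduction.* Haldane argued that antiferromagnetic chains of integer spin have a gap and exponentially decaying correlations [1]. A computer-assisted proof of the gap for the nearest-neighbor $S=1$ ring has recently been given [2]. Long-range exchange that does not frustrate the antiferromagnetic pattern can change this behavior. Sacramento and Vieira [3] diagonalized $S=1$ rings of up to 16 sites with couplings $-(-1)^{i-j}/|i-j|^\alpha$. They proposed that for $1<\alpha<3$ the spectrum is gapless, the correlations decay as a power, and the zero-temperature susceptibility is finite.

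Later work has modified this picture. Spin-wave theory predicts Néel order below a spin-dependent value of $\alpha$, with a dispersion $|k|^z$ where $z=(\alpha-1)/2$ [4,5,6]. For $S=1$, quantum Monte Carlo simulations find a gapless Néel phase for $\alpha<2.49(1)$ and a Haldane gap above that value [7], in agreement with matrix-product-state results [8]. The exponents fitted in ref. 7 move away from the spin-wave values as the transition is approached.

The closest rigorous result is that of Parreira, Bolina and Perez [9]. They proved Néel order for $1<\alpha<3$ when $S$ is large enough, and its absence for $\alpha>3$. We know of no proof that $S=1$ is large enough at, for instance, $\alpha=2$.

Here we treat $S=1$ itself. We use reflection positivity and infrared bounds [10–14], together with a sum rule of the type introduced by Kennedy, Lieb and Shastry [13]. We choose its weight so that all unknown correlations, including the groundstate energy, drop out. This leaves one explicit integral, which is monotonic in $\alpha$ and can be bounded by hand.

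*Model.* We take a ring of $N\ge4$ spins $S$, with $N$ even, and write $\vec n_j=(-1)^j\vec S_j$ and $K=S(S+1)$. The Hamiltonian of ref. 3 is

$$H=-\sum_{i<j}J(i-j)\,\vec n_i\cdot\vec n_j,\qquad J(r)=\Big|\frac N\pi\sin\frac{\pi r}N\Big|^{-\alpha}. \tag{1}$$

For $1\le r\le N/2$ we have $r^{-\alpha}\le J(r)\le(\pi/2)^\alpha r^{-\alpha}$. The exchange is antiferromagnetic between the two sublattices and ferromagnetic within each. By the Lieb–Mattis theorem [15] the groundstate $|0\rangle$ is therefore a unique singlet. We call its energy $E_0$, the gap to the first excited state $\Delta_N$, and the gap to the lowest state of nonzero spin $\Delta^s_N\ge\Delta_N$.

Momenta $k\in(2\pi/N)\mathbb Z$, $-\pi<k\le\pi$, are measured from the antiferromagnetic wavevector. With sums running once around the ring, we define

$$C(r)=\langle\vec n_j\cdot\vec n_{j+r}\rangle,\qquad G(k)=\sum_rC(r)\cos kr,\qquad m_N^2=G(0)/N,$$

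$$\epsilon_N(k)=\sum_{r\ne0}J(r)(1-\cos kr),\qquad \rho_N(k)=\big[\epsilon_N(\pi-k)/\epsilon_N(k)\big]^{1/2}.$$

Néel order means $\liminf m_N^2>0$. Let $\vec n_k=N^{-1/2}\sum_je^{ikj}\vec n_j$. The moments of the dynamical structure factor are

$$M_p(k)=\sum_{s\ne0}|\langle s|n^z_k|0\rangle|^2(E_s-E_0)^p .$$

They are even in $k$. We have $M_0=G/3$, and $2M_{-1}$ is the static susceptibility. Evaluating $M_1=\frac12\langle[n^z_{-k},[H,n^z_k]]\rangle$ gives

$$M_1(k)=\frac13\sum_{r\ne0}J(r)C(r)\,[1-\cos(\pi-k)r]. \tag{2}$$

We need two consequences of reflection positivity:

$$|C(r)|\le C(1)\ \ (r\neq0),\qquad C(1)\ge C(3)\ge\dots\ge0\ \ \text{up to distance }N/2, \tag{3}$$

$$M_{-1}(k)\le\frac1{2\epsilon_N(k)}\qquad(k\ne0). \tag{4}$$

The argument follows refs. 11 and 13. We give it here because it has to be checked for the chord distance in (1).

Divide the ring into the sites $i=1,\dots,N/2$ and their mirror images $1-i$. With $\theta_i=\pi(i-\frac12)/N\in(0,\pi/2)$,

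$$J(i+j-1)=\frac{(\pi/N)^\alpha}{\Gamma(\alpha)(\cos\theta_i\cos\theta_j)^\alpha}\int_0^\infty t^{\alpha-1}e^{-t\tan\theta_i}e^{-t\tan\theta_j}\,dt .$$

Thus the couplings between the two halves form a positive semidefinite matrix. Represent $\vec S_{1-i}$ by minus the complex conjugate of $\vec S_i$, so that $\vec n_{1-i}$ is the complex conjugate of $\vec n_i$. A state is then a matrix $\psi$, on which $A\otimes\bar B$ acts as $A\psi B^\dagger$.

For real numbers $h_j$, let $E(h)$ be the lowest eigenvalue of

$$H(h)=H-\sum_{i<j}J(i-j)\Big[(h_i-h_j)(n_i^z-n_j^z)-\tfrac12(h_i-h_j)^2\Big].$$

Up to a constant, $H(h)=\frac12\sum_{i<j}J(i-j)|\vec n_i-\vec n_j-(h_i-h_j)\hat z|^2$. Diagonalizing the matrix $J(i+j-1)$ brings it to the form

$$A\otimes1+1\otimes\bar B-\sum_\lambda P_\lambda\otimes\bar Q_\lambda .$$

The Hermitian operators $A,P_\lambda$ depend on the $h_i$ of the first half, and $B,Q_\lambda$ are the same functions of the $h_{1-i}$. Put $\psi_L=(\psi\psi^\dagger)^{1/2}$ and $\psi_R=(\psi^\dagger\psi)^{1/2}$. The polar decomposition and the Schwarz inequality give

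$$2\,\mathrm{tr}(\psi^\dagger P\psi Q)\le\mathrm{tr}(\psi_LP\psi_LP)+\mathrm{tr}(\psi_RQ\psi_RQ).$$

Using $\psi_L$ and $\psi_R$ as trial states, we obtain $2E(h)\ge E(h^L)+E(h^R)$. Here $h^L$ and $h^R$ are the two configurations made by reflecting one half of $h$. The same holds for a cut through any other bond.

Among the minimizers of $E(h)$, choose one with the fewest bonds on which $h_j\neq h_{j+1}$. If there were such a bond, cutting through it would produce a minimizer with fewer. Hence a constant minimizes, and

$$E(h)\ge E_0. \tag{5}$$

Expand (5) to second order for $h_j=t\cos kj$ and for $h_j=t\sin kj$, and add the results. This gives $\epsilon_N^2M_{-1}\le\epsilon_N/2$, which is (4).

At $h=0$ the same argument shows that $\psi_L$ is a groundstate. By uniqueness we may take $\psi\ge0$, and then $\langle X\otimes\bar X\rangle=\mathrm{tr}(\psi X\psi X^\dagger)\ge0$. So the matrix $C(i+j-1)$ is positive semidefinite. Its $2\times2$ minors show that $C(r)$ is nonnegative and log-convex on odd $r$, and that $C(2j)^2\le C(2j-1)C(2j+1)$. Together with $C(r)=C(N-r)$, this proves (3).

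*Results.* We write $f\asymp g$ when $f/g$ lies between two positive constants, independent of $N$, momentum and distance. Our main result is the following.

**Theorem 1.** *For $S=1$ and $0<\alpha\le2.15$, $\liminf m_N^2\ge0.004$. For $\alpha\le2$ the bound is $0.26$. Throughout this range $\Delta_N\to0$, and*

$$\Delta^s_N\asymp N^{-1}\ \ (\alpha>1),\qquad \Delta^s_N\asymp N^{-1}\ln N\ \ (\alpha=1),\qquad\Delta^s_N\asymp N^{-\alpha}\ \ (\alpha<1).$$

*Néel order and the same gap law hold for $S\ge3/2$ up to $\alpha=2.4$, for $S\ge2$ up to $\alpha=2.5$, and for $2\le\alpha<3$ whenever $K(3-\alpha)\ge19$.*

We first relate the gap to the order parameter. Equations (2) and (3) give

$$M_1(k)\le\tfrac13C(1)\,\epsilon_N(\pi-k). \tag{6}$$

The state $n^z_{k=0}|0\rangle$ is a triplet with mean excitation energy $M_1(0)/M_0(0)$ [16], and $C(1)\le K$. In the other direction, (5) with $h_j=(-1)^j/N$ reads

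$$H-E_0\ge\frac{\epsilon_N(\pi)}N\Big(S^z_{\rm tot}-\frac12\Big).$$

Every multiplet of nonzero spin contains a state with $S^z_{\rm tot}=1$. Therefore

$$\frac{\epsilon_N(\pi)}{2N}\le\Delta_N^s\le\frac{K\,\epsilon_N(\pi)}{N\,m_N^2}. \tag{7}$$

The quantity $\epsilon_N(\pi)=2\sum_{r\ \rm odd}J(r)$ is of order $1$, $\ln N$ and $N^{1-\alpha}$ in the three cases of the theorem. It remains to bound $m_N^2$ from below.

From $M_0^2\le M_1M_{-1}$, (4) and (6) we obtain

$$G(k)\le\sqrt{\tfrac32C(1)}\;\rho_N(k)\qquad(k\ne0). \tag{8}$$

Now sum $G(k)$ with the weight $\cos^2(k/2)=(1+\cos k)/2$:

$$\frac{K+C(1)}2=\frac1N\sum_kG(k)\cos^2\frac k2\le m_N^2+\sqrt{\tfrac32C(1)}\;I_N,\qquad I_N=\frac1N\sum_{k\ne0}\rho_N(k)\cos^2\frac k2 .$$

The last term of the inequality is at most $\frac12C(1)+\frac34I_N^2$, so the unknown $C(1)$ cancels. For all $S$, $N$ and $\alpha>0$ we are left with

$$m_N^2\ge\frac K2-\frac34I_N^2. \tag{9}$$

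Next we let $N\to\infty$. Keeping only the terms $1\le r\le\pi/|k|$ in $\epsilon_N$, and using $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$, gives $\epsilon_N(k)\ge c|k|^{\alpha-1}$ for $0<\alpha<3$. For $1<\alpha<3$, the inequality $1-\cos x\le\min(2,x^2/2)$ gives the matching upper bound. So in that range

$$\epsilon_N(k)\asymp|k|^{2z},\qquad\rho_N(k)\asymp|k|^{-z}(\pi-|k|)^z,\qquad z=\frac{\alpha-1}2<1. \tag{10}$$

Moreover $\epsilon_N$ converges uniformly to $\epsilon(k)=2\sum_{r\ge1}r^{-\alpha}(1-\cos kr)$. By dominated convergence,

$$I_N\to I(\alpha)=\frac1\pi\int_0^\pi\rho(k)\cos^2\frac k2\,dk,\qquad\rho(k)^2=\frac{\epsilon(\pi-k)}{\epsilon(k)}.$$

For $\alpha\le1$, write $\epsilon_N(k)=\hat J(0)-\hat J(k)$ with $\hat J(k)=\sum_{r\ne0}J(r)\cos kr$. Summation by parts over $\pi/|k|<r\le N/2$ shows that $|\hat J(k)|\le c'|k|^{\alpha-1}\ln(e\pi/|k|)$. It follows that

$$\rho_N(k)^2\le\frac{2\hat J(0)}{\epsilon_N(k)}\le c''\ln\frac{e\pi}{|k|}.$$

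Since $\hat J(0)\to\infty$, $\rho_N\to1$ away from $0$ and $\pi$. Hence $I_N\to1/2$, and (9) proves the theorem for $\alpha\le1$.

The function $I(\alpha)$ increases on $1<\alpha<3$. To see this, write

$$\epsilon(k)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e_t(k)\,dt,\qquad e_t(k)=2\sum_{r\ge1}e^{-tr}(1-\cos kr)=\frac{(1-u^2)\tau^2}{u(u^2+\tau^2)},$$

with $u=\tanh(t/2)$ and $\tau=\tan(k/2)$. Then $\rho(k)^2$ is the average of

$$\frac{e_t(\pi-k)}{e_t(k)}=\frac{u^2+\tau^2}{\tau^2(1+u^2\tau^2)}$$

with weight proportional to $t^{\alpha-1}e_t(k)\,dt$. For $k<\pi/2$ this ratio is at least $1$ and increases with $t$. The derivative of the average with respect to $\alpha$ is the covariance of the ratio with $\ln t$, which is nonnegative. So $\rho(k)\ge1$, and it increases with $\alpha$. Since $\rho(\pi-k)=1/\rho(k)$,

$$I(\alpha)=\frac1\pi\int_0^{\pi/2}\Big[\rho\cos^2\frac k2+\rho^{-1}\sin^2\frac k2\Big]dk ,$$

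and the integrand increases with $\rho$ for $\rho\ge1$. It is thus enough to bound $I$ at the right end of each interval in the theorem.

Let $2\le\alpha<3$, $\delta=3-\alpha$ and $v=k/\pi$. For $0<k<2\pi$, the expansion of the polylogarithm [17] gives

$$\epsilon(k)=a\,v^{\alpha-1}+2\sum_{n\ge1}\frac{(-1)^{n+1}\zeta(\alpha-2n)}{(2n)!}k^{2n},\qquad a=\frac{\pi^\alpha}{\Gamma(\alpha)\sin[\pi(\alpha-1)/2]},$$

where the case $\alpha=2$ follows by continuity. The zeta function changes sign at each negative even integer and is negative on $(-2,1)$. Hence all terms with $n\ge2$ are nonnegative, and

$$\epsilon(k)\ge a\,v^{\alpha-1}(1-\beta v^\delta),\qquad\beta=\pi^2|\zeta(\alpha-2)|/a. \tag{11}$$

The expansion also shows that $\epsilon''''\ge0$ on $(0,2\pi)$. The even function $\epsilon(\pi-k)$ is therefore convex in $k^2$. It vanishes at $k=\pi$, so

$$\epsilon(\pi-k)\le\epsilon(\pi)(1-v^2),\qquad\epsilon(\pi)=4(1-2^{-\alpha})\zeta(\alpha). \tag{12}$$

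Put $y=v^2\in[0,1]$. The product formula for the cosine gives $\cos(\pi v/2)\le(1-y)e^{-(\pi^2/8-1)y}$, and so $\cos^4(\pi v/2)\le(1-y)^4/(1+0.9y)$. Also

$$(1-0.8y)^2(1+0.9y)-(1-y)=y\,(0.3-0.8y+0.576y^2)\ge0,$$

because the quadratic has no real root. These two inequalities yield

$$\cos^2(\pi v/2)\sqrt{1-v^2}\le(1-v^2)^2(1-0.8v^2). \tag{13}$$

Insert (11)–(13) in $I(\alpha)$ and, for $\beta<1$, expand $(1-\beta v^\delta)^{-1/2}$. Each term is an elementary integral,

$$\mu(p)=\int_0^1v^{p-1}(1-v^2)^2(1-0.8v^2)\,dv=\frac{8(p+30)}{5p(p+2)(p+4)(p+6)}.$$

The $n$th term is $T_n=\binom{2n}n(\beta/4)^n\mu\big((n+\frac12)\delta\big)$, and $T_{n+1}\le\beta T_n$. Therefore

$$I(\alpha)\le\sqrt{\frac{\epsilon(\pi)}a}\,\Big(T_0+T_1+T_2+\frac{T_3}{1-\beta}\Big). \tag{14}$$

Table I lists the values. In particular $I(2)\le0.993$ and $I(2.15)\le1.152$, while (9) gives order for $S=1$ as soon as $I<2/\sqrt3=1.1547\ldots$

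For the last statement of the theorem, keep only $r\le1/v$ in $\epsilon(k)$. This gives

$$\epsilon(k)\ge4v^2\sum_{r\le1/v}r^{\delta-1}\ge\frac{4v^2(v^{-\delta}-1)}\delta .$$

We have $\epsilon(\pi-k)\le\pi^2/2$ and $\int_0^1v^{-1}(v^{-\delta}-1)^{-1/2}dv=\pi/\delta$. Hence $\frac32I^2\le3\pi^4/(16\delta)<19/\delta$, and (9) applies. This completes the proof of Theorem 1.

At $\alpha=2$ one has $\epsilon_N(\pi)=\pi^2/2$ exactly. For $S=1$, (7) then confines $N\Delta^s_N$ between $2.46$ and $38$ for large $N$. The 16-site gap of ref. 3 corresponds to $N\Delta_N=5.61$.

The level in (7) belongs to the tower of states associated with the broken symmetry. The next result shows that no gap opens above this tower. It assumes only Néel order, so it holds for $S=1$ and $1<\alpha\le2.15$, and also in the rest of the ordered phase.

**Theorem 2.** *Let $1<\alpha<3$, let $S$ be arbitrary, and suppose that $m_N^2$ stays bounded away from zero. Then for large $N$ and all $k\ne0,\pi$,*

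$$G(k)\asymp\rho_N(k),\qquad M_1(k)\asymp\epsilon_N(\pi-k),\qquad M_{-1}(k)\asymp1/\epsilon_N(k). \tag{15}$$

The upper bounds are (8), (6) and (4). For the lower bounds we use an uncertainty relation, as in refs. 18 and 19. Let

$$\bar n^y=\frac1N\sum_jn_j^y,\qquad X=N^{-1/2}\sum_je^{-ikj}S_j^z=n^z_{\pi-k},\qquad Y=\bar n^y\,n^x_k .$$

The commutation relations give

$$[X,Y]=i(\bar n^y)^2-\frac iN\,n^x_{-k}n^x_k,\qquad Y^\dagger=\bar n^y\,n^x_{-k}+\frac iNX .$$

Thus $|\langle[X,Y]\rangle|=|m_N^2-G(k)/N|/3$. The vectors $X|0\rangle$ and $X^\dagger|0\rangle$ both have squared norm $G(\pi-k)/3$, and $\|\bar n^y\|=S$. The Schwarz inequality now yields

$$2S\sqrt{G(k)G(\pi-k)}\ge m_N^2-\frac{G(k)+G(\pi-k)}N. \tag{16}$$

By (8) and (10) the subtracted term is $O(N^{z-1})$, uniformly in $k\neq0,\pi$. So $G(k)G(\pi-k)$ is bounded below by a positive constant. Applying (8) to $G(\pi-k)$ gives $G(k)\ge c\rho_N(k)$. The other two lower bounds follow from $M_1M_{-1}\ge M_0^2$, together with (4) and (6). This proves Theorem 2.

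To obtain the excitation energies, set

$$\omega(k)=[\epsilon_N(k)\epsilon_N(\pi-k)]^{1/2}\asymp|k|^z(\pi-|k|)^z .$$

By (15) there is a constant $B$ with $M_1/M_0\le B\omega$ and $M_{-1}/M_0\le B/\omega$. Markov's inequality shows that at most a fraction $2/\lambda$ of the spectral weight at momentum $k$ lies outside $[\omega/(\lambda B),\,\lambda B\omega]$. Taking $\lambda=3$, we find at every momentum $k\ne0,\pi$ a triplet whose energy is within a fixed factor of $\omega(k)$. The dynamical exponent seen by the spin structure factor is exactly $z=(\alpha-1)/2$.

We turn to the correlation functions. Take $N\to\infty$ along a sequence for which $m_N^2\to m^2$ and every $C(r)$ converges. By (10) and (15),

$$b(r)\equiv C(r)-m^2=\int_{-\pi}^\pi G(k)\cos kr\,\frac{dk}{2\pi},\qquad G(k)\asymp|k|^{-z}(\pi-|k|)^z .$$

So $b(r)\to0$, and by (3) it is nonincreasing and nonnegative on odd $r>0$. With the Poisson kernel $p_t(k)=\sinh t/(\cosh t-\cos k)$, we have for small $t$

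$$U(t)=\sum_{r>0\ \rm odd}b(r)e^{-tr}=\frac14\int_{-\pi}^{\pi} G(k)\,[p_t(k)-p_t(\pi-k)]\frac{dk}{2\pi}\asymp t^{-z}.$$

Monotonicity gives $U(1/r)\ge r\,b(r)/(2e)$, so $b(r)\le c\,r^{z-1}$. This in turn gives $U(\eta/r)\le c'r^z+r\,b(r)/\eta$, with $c'$ independent of $\eta$. The left side is at least a constant times $\eta^{-z}r^z$, so a small fixed $\eta$ gives the reverse bound on $b(r)$. Hence

$$C(r)-m^2\asymp r^{-(3-\alpha)/2}\qquad(r\ \text{odd}). \tag{17}$$

In the normalization of ref. 3, the $S=1$ correlations at odd distances and $\alpha=2$ never fall below $0.13$ in absolute value. The decay exponent $0.24$ fitted there is a finite-size effect. The true power law has exponent $1/2$ and describes the approach to a constant.

The same bounds fix the spin fluctuations of a block of $\ell\le N/2$ sites:

$$\Big\langle\Big(\sum_{j=1}^\ell S_j^z\Big)^2\Big\rangle=\frac1{3N}\sum_{q\ne0}G(\pi-q)\frac{\sin^2(q\ell/2)}{\sin^2(q/2)}\asymp\ell^{(3-\alpha)/2}. \tag{18}$$

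Indeed, $G(\pi-q)\asymp|q|^z$ for $|q|\le\pi/2$. The kernel is at most a constant times $\min(\ell^2,q^{-2})$, and it is of order $\ell^2$ for $|q|\le\pi/\ell$. The momenta with $|q|>\pi/2$ contribute $O(1)$.

For $\alpha>1$, Theorem 2 and (18) also hold for the Ewald-summed couplings of ref. 7. These are comparable to $r^{-\alpha}$, and they are positive combinations of $e^{-tr}+e^{-t(N-r)}$, so the proof of (3) and (4) is unchanged. Inside the ordered phase, the drift of the fluctuation exponent seen there near the transition must therefore be a crossover.

Finally, the zero-temperature susceptibility to a field of small wavevector $q\ne0$ is $\chi(q)=2M_{-1}(\pi-q)$. By (4) and (15),

$$0<c\le\chi(q)\le1/\epsilon_N(\pi-q).$$

It neither diverges nor vanishes as $q\to0$, whereas a gap would force it to vanish.

In summary, the absence of a gap proposed in ref. 3 is now proved for $S=1$ and $0<\alpha\le2.15$, and it is a consequence of Néel order. We have obtained the size dependence of the spin gap. We have also shown that the spin-wave exponents for the excitations, the correlations and the block fluctuations are exact throughout the ordered phase with $1<\alpha<3$. Our criterion does not establish order for $S=1$ between $2.15$ and the numerical transition at $2.49$. We prove nothing about the gap beyond that point, where the simulations contradict the original proposal. The lower bound in (7) concerns states of nonzero spin only.

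# REFERENCES

[1] F.D.M. Haldane, Phys. Lett. **93**A, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).

[2] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).

[3] P.D. Sacramento and V.R. Vieira, *Gapless spectrum in a class of $S=1$ exchange models with long-range interactions*, arXiv preprint (February 1997).

[4] E. Yusuf, A. Joshi and K. Yang, Phys. Rev. B **69**, 144412 (2004).

[5] N. Laflorencie, I. Affleck and M. Berciu, J. Stat. Mech. P12001 (2005).

[6] I. Frérot, P. Naldesi and T. Roscilde, Phys. Rev. B **95**, 245111 (2017).

[7] J.T.-L. Chau, J. Zhao, N. Laflorencie and Z.Y. Meng, arXiv:2604.20831.

[8] P. Adelhardt, S.R. Muleady, K.P. Schmidt and A.V. Gorshkov, arXiv:2604.12754.

[9] J.R. Parreira, O. Bolina and J.F. Perez, J. Phys. A **30**, 1095 (1997).

[10] F.J. Dyson, E.H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[11] J. Fröhlich, R. Israel, E.H. Lieb and B. Simon, Comm. Math. Phys. **62**, 1 (1978).

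[12] E.J. Neves and J.F. Perez, Phys. Lett. **114**A, 331 (1986).

[13] T. Kennedy, E.H. Lieb and B.S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[14] J.E. Björnberg and D. Ueltschi, arXiv:2204.12896.

[15] E.H. Lieb and D.C. Mattis, J. Math. Phys. **3**, 749 (1962).

[16] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

[17] *NIST Digital Library of Mathematical Functions*, eq. 25.12.12.

[18] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); B.S. Shastry, J. Phys. A **25**, L249 (1992).

[19] T. Momoi, J. Phys. Soc. Jpn. **63**, 2507 (1994); J. Stat. Phys. **85**, 193 (1996). These papers derive related bounds on the excitations and correlations of short-range models.

TABLE I- Evaluation of eq. (14), and the bound (9) on $\liminf m_N^2$ for the spin shown. The entries $a$ and $m^2$ are rounded down and all others are rounded up. The $T_n$ are computed from the tabulated $\beta$. The second row uses $\Gamma(2.15)=1.07300$, $\zeta(2.15)=1.52375$ and $\zeta(0.15)=-0.66439$.

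| $\alpha$ | $\epsilon(\pi)$ | $a$ | $\beta$ | $T_0$ | $T_1$ | $T_2$ | $T_3$ | $I\le$ | $S$ | $m^2\ge$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 2 | $\pi^2/2$ | $\pi^2$ | 1/2 | 1.3348 | 0.0582 | 0.0079 | 0.0016 | 0.993 | 1 | 0.26 |
| 2.15 | 4.722 | 11.23 | 0.584 | 1.6614 | 0.0912 | 0.0151 | 0.0036 | 1.152 | 1 | 0.004 |
| 2.4 | 4.486 | 15.52 | 0.722 | 2.5937 | 0.2023 | 0.0455 | 0.0142 | 1.556 | 3/2 | 0.05 |
| 2.5 | 4.418 | 18.61 | 0.775 | 3.2394 | 0.2884 | 0.0729 | 0.0253 | 1.810 | 2 | 0.54 |
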